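\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{wide,label=(\roman*),font=\upshape}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sN}{\mathscr N}
\newcommand{\HH}{\mathsf H}
\newcommand{\hh}{\mathsf h}
\newcommand{\DD}{\mathsf D}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Unobstructedness of hyperk\"ahler families over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
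\begin{abstract}
The total space of every family of irreducible holomorphic symplectic manifolds over the projective line is unobstructed. The same holds for marked families over curves of genus at most three, and for marked families of large degree in any genus. Both bounds on the genus are sharp. When the genus is unrestricted, the Kuranishi spaces of marked families realize every singularity defined over the integers, up to smooth factors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A compact complex manifold is called \emph{unobstructed} if its Kuranishi space is smooth. Twistor spaces of irreducible holomorphic symplectic (ihs) manifolds have this property, although the group $\HH^2(\Theta)$ containing the obstructions need not vanish for them. This is a theorem of Brecan, Kirschner, and Schwald \cite{BKS}. They prove more generally that the total space of a family of ihs manifolds over $\PP^1$ is unobstructed provided that the period map is an embedding.

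\subsection{}
We remove the hypothesis on the period map, and we determine for which genera of the base the conclusion remains true. Let $(X,C,f)$ be a family of ihs manifolds over a compact Riemann surface $C$. We write
\[
g=\text{genus of }C,\qquad r=\text{second Betti number of the fibers},\qquad d=-\deg f_*\Omega^2_{X/C},
\]
and call $d$ the \emph{degree} of the family. The family admits a marking exactly when its monodromy on the second cohomology is trivial, which is automatic for $g=0$. Marked families have $d\ge0$.

\begin{theo}[Unobstructedness theorem]\label{unobs}
Let $(X,C,f)$ be a marked family of ihs manifolds over a compact Riemann surface. Assume that
\[
g\le3\qquad\text{or}\qquad d=0\qquad\text{or}\qquad d>(2g-2)^2.
\]
Then $X$ is unobstructed. In particular, every family of ihs manifolds over $\PP^1$ has an unobstructed total space.

If in addition $d>0$, then $\HH^0(X;\Theta_X)=0$ and
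\[
\hh^1(X;\Theta_X)=\begin{cases}(r-2)(d+1-g)+3g-3&\text{if }(g,d)\ne(3,4),\\ 3r-1&\text{if }(g,d)=(3,4).\end{cases}
\]
\end{theo}

For example, LeBrun \cite{LeB} pulls back twistor spaces along maps $\PP^1\to\PP^1$ of degree $k\geq1$ and asks about the moduli of the resulting manifolds. Their Kuranishi spaces are smooth of dimension $(r-2)(2k+1)-3$.

The ranges $g\le3$ for marked families and $g=0$ for arbitrary families cannot be enlarged.

\begin{theo}[Sharpness theorem]\label{sharp}
Let $Y$ be an ihs manifold.
\begin{enumerate}
\item If $b_2(Y)\ge4$, then for every $g\ge4$ there is a marked family of ihs manifolds deformation equivalent to $Y$ over a curve of genus $g$ whose total space is obstructed. Its degree can be taken to be at least $2g-4$.
\item If $b_2(Y)\ge5$, then for every $g\ge1$ there is a family of ihs manifolds deformation equivalent to $Y$ over a curve of genus $g$ whose total space is obstructed.
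\end{enumerate}
\end{theo}

For $g\ge4$ the best possible degree bound in Theorem~\ref{unobs} thus lies between $2g-4$ and $(2g-2)^2$. We do not determine it. In high genus the Kuranishi space can be very singular, and the embedding hypothesis of \cite{BKS} does not prevent this.

\begin{theo}[Universality theorem]\label{murphy}
Let $Y$ be an ihs manifold with $b_2(Y)\ge6$, and let $(Z,0)\subseteq(\CC^N,0)$ be a possibly nonreduced germ defined by polynomials with integer coefficients. Then there is a marked family $(X,C,f)$ of ihs manifolds deformation equivalent to $Y$ over a compact Riemann surface such that the period map is an embedding and the Kuranishi space $(K,0)$ of $X$ satisfies
\[
(K,0)\times(\CC^a,0)\cong(Z,0)\times(\CC^b,0)
\]
for some $a,b\ge0$.
\end{theo}

The conditions on $b_2(Y)$ hold for K3 surfaces, their Hilbert schemes of points, generalized Kummer varieties, and O'Grady's two examples.

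\subsection{}
The three theorems are proved on the side of the period domain $\DD$. For a holomorphic map $h\colon C\to\DD$, let $\Def_h$ be the functor of infinitesimal deformations in which $C$ and $h$ vary and $\DD$ is fixed.

\begin{theo}[Comparison theorem]\label{comparison}
Let $(X,C,f)$ be a marked family of ihs manifolds over a compact Riemann surface, with period map $h$. Then $\Def_X\cong\Def_h$.
\end{theo}

For embedded rational curves this is the description of the Kuranishi space by the Douady space in \cite{BKS}, which Greb and Schwald \cite{GS} refine and develop into a moduli theory. As in \cite{BKS}, the ingredients are the local Torelli theorem and the stability of fibrations due to Kodaira \cite{Kod} and Ran \cite{Ran}. Catanese \cite{Cat} studies families of two-dimensional tori over curves in a similar way, through maps to a Grassmannian.

The domain $\DD$ is open in a smooth quadric, whose tangent bundle is globally generated. Together with Theorem~\ref{comparison} this settles $g=0$. In higher genus we use that the Beauville--Bogomolov form has only three positive directions. The central estimate says that a quotient line bundle of $h^*\Theta_\DD$ has degree at least $\sqrt d$. Nothing of the kind holds for arbitrary maps to the quadric, as multiple covers of a line show.

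Marked families of positive degree exist in abundance in every genus; see D\'eev \cite{Dee} and the lifting theorems of Greb and Schwald \cite{GS} and Philippe \cite{Phi}.

\subsection{Outline of the paper}
Section~\ref{conv} fixes notation and recalls the standard results that we use. Section~\ref{curves} studies normal sheaves of compact curves in $\DD$. Theorems~\ref{unobs}, \ref{sharp}, and \ref{murphy} are proved in Sections~\ref{unobs sec}, \ref{sharp sec}, and \ref{murphy sec}. All three depend on Theorem~\ref{comparison}, whose proof needs only Section~\ref{conv} and is deferred to Section~\ref{comparison sec}.

\section{Conventions, terminology, notation}\label{conv}

\subsection{}
A \emph{curve} is a connected compact Riemann surface. An \emph{ihs manifold} is a simply connected compact K\"ahler manifold $Y$ for which $\HH^0(Y;\Omega^2_Y)$ is spanned by a symplectic form. It satisfies $\HH^1(Y;\sO_Y)=\HH^0(Y;\Theta_Y)=0$, and the Beauville--Bogomolov form makes $\HH^2(Y;\ZZ)$ a lattice of signature $(3,r-3)$ \cite{Bea}. A \emph{family of ihs manifolds} $(X,S,f)$ is a proper submersion $f\colon X\to S$ of possibly nonreduced complex spaces with ihs fibers. A \emph{marking} is an isometry of $\mathsf R^2f_*\ZZ$ with the constant sheaf associated to a lattice $\Lambda$.

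\subsection{}
Put $V=\Lambda\otimes\CC$ and denote its bilinear form by $(x,y)$. Orthogonal complements refer to this form, and a subspace is \emph{isotropic} if the form vanishes on it identically. Let $Q\subseteq\PP(V)$ be the quadric of isotropic lines. The \emph{period domain} is
\[
\DD=\{[x]\in Q\mid(x,\bar x)>0\}.
\]
A marked family has a period map $h\colon S\to\DD$, compatible with base change, and $h^*\sO(-1)\cong f_*\Omega^2_{X/S}$ \cite[Section~2]{BKS}. Over a curve we therefore have $d=\deg h^*\sO(1)$.

\subsection{}\label{torelli}
We use the local Torelli theorem in the following form; see \cite{Bea} and \cite[Section~6]{BKS}. Let $Y$ be a marked ihs manifold with period point $p$. There is a marked family $\mathcal K$ over a neighborhood of $p$ in $\DD$ whose fiber at $p$ is $Y$ and whose period map is the inclusion. Every marked family over a germ of a complex space with central fiber $Y$ is isomorphic to the pullback of $\mathcal K$ by its period map, through a unique isomorphism inducing the identity on $Y$.

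\subsection{}\label{twistor}
Every marked ihs manifold is a fiber of a marked twistor family. The period map identifies the base of that family with a conic $T=Q\cap\PP(V_3)\subseteq\DD$, where $V_3$ is the complexification of a positive definite real subspace of dimension three \cite{Huy}. By the extension theorem of \cite{BKS}, the twistor family extends to a marked family over a connected open neighborhood $U$ of $T$ in $\DD$ whose period map is the inclusion.

\subsection{}\label{functors}
Deformation functors are defined on local Artin $\CC$-algebras $B$; we refer to \cite{Ser} for the generalities. For a compact complex manifold $X$, the completed local ring of the Kuranishi space is a hull of $\Def_X$. Thus $X$ is unobstructed if and only if $\Def_X$ is smooth. If $F\to G$ is a smooth morphism of functors with hulls, the hull of $F$ is a power series ring over that of $G$.

Let $u\colon S\to W$ be a holomorphic map of projective manifolds. We let $\Def_u(B)$ be the set of isomorphism classes of pairs $(S_B,u_B)$, where $S_B$ is a deformation of $S$ over $B$ and $u_B\colon S_B\to W$ extends $u$. This depends only on a neighborhood of $u(S)$. When the differential of $u$ is generically injective, the \emph{normal sheaf} is defined by
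\[
0\to\Theta_S\to u^*\Theta_W\to\sN_u\to0.
\]
In that case $\Def_u$ has a hull, its tangent space is $\HH^0(S;\sN_u)$, and it is smooth if $\HH^1(S;\sN_u)=0$; see \cite{Hor} and \cite[Section~3.4]{Ser}.

\section{Compact curves in the period domain}\label{curves}

\subsection{Overview}
Throughout this section $h\colon C\to\DD$ is a nonconstant holomorphic map from a curve of genus $g$. We put $L=h^*\sO(1)$ and $d=\deg L$. If $\HH^1(C;\sN_h)\ne0$, Serre duality produces a quotient line bundle of $\sN_h$ of degree at most $2g-2$. We interpret such a quotient as a ruled surface through $h(C)$. Proposition~\ref{quotient} bounds $d$ in terms of this surface, and Proposition~\ref{low genus} analyzes it for $g\le3$. The one remaining case is a cover of a conic, which is treated in Lemma~\ref{conic}.

\begin{lemm}\label{signature}
\begin{enumerate}
\item If $\Pi\subseteq V$ is the complexification of a positive definite real plane, then $\DD\cap\PP(\Pi^\perp)=\emptyset$.
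\item Every isotropic plane in $V$ contains a vector $w\ne0$ with $(w,\bar w)\le0$.
\item If $[v]\in\DD$, then $h(C)\not\subseteq\PP(v^\perp)$. In particular, $h(C)$ lies in no linear subspace of $Q$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $[v]\in\DD$ the real and imaginary parts of $v$ span a positive definite plane, with complexification $\Pi_v=\CC v+\CC\bar v$. Two positive definite planes cannot be orthogonal in signature $(3,r-3)$. This is (i).

Let $P$ be an isotropic plane. For (ii) we may assume that $P$ contains a vector $v$ with $[v]\in\DD$. Any nonzero $w\in P\cap\bar v^\perp$ lies in $\Pi_v^\perp$, so $(w,\bar w)\le0$ by (i).

If $h(C)\subseteq\PP(v^\perp)$, then by (i) the projective curve $h(C)$ misses the hyperplane $\PP(\bar v^\perp)$, which is absurd. For the last assertion take $[v]\in h(C)$.
\end{proof}

\subsection{}\label{ruled}
The tangent space of $Q$ at a line $\ell$ is $\Hom(\ell,\ell^\perp/\ell)$. The bilinear form identifies its dual with $\ell\wedge\ell^\perp\subseteq\bigwedge^2V$. Let $M$ be a quotient line bundle of $h^*\Theta_Q$, of degree $m$. Dually, $M^{-1}$ is a subbundle of $\bigwedge^2V\otimes\sO_C$, given by a nowhere vanishing section
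\[
\gamma\in\textstyle\bigwedge^2V\otimes\HH^0(C;M).
\]
In particular $M$ is globally generated and $m\ge0$. In a local trivialization we have $\gamma=\sigma\wedge w$ for holomorphic $V$-valued functions with $[\sigma]=h$ and $(\sigma,w)=0$. The planes $P_x=\CC\sigma_x+\CC w_x$, for $x\in C$, form a subbundle $P\subseteq V\otimes\sO_C$ with
\[
L^{-1}\subseteq P\qquad\text{and}\qquad\det P\cong M^{-1}.
\]
The quotient map to $M$ factors through $\sN_h$ exactly when $(\sigma',w)=0$, where the prime denotes the derivative in a local coordinate. We let bivectors act on $V$ by
\[
(a\wedge b)(v)=(a,v)b-(b,v)a,
\]
so that the image of $\gamma_x$ is $P_x$.

\begin{prop}\label{quotient}
Let $M$ be a quotient line bundle of $h^*\Theta_Q$ of degree $m$.
\begin{enumerate}
\item If $d>m$, then all the planes $P_x$ are isotropic.
\item In all cases $d\le m^2$.
\end{enumerate}
\end{prop}
\begin{proof}
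The rule $(\sigma\wedge w)^{\otimes2}\mapsto(w,w)\sigma^{\otimes2}$ defines a homomorphism $M^{-2}\to L^{-2}$. It vanishes if $d>m$, which proves (i). For (ii) we may therefore assume that all $P_x$ are isotropic. We express $d$ as the degree of a real analytic map built from $\gamma$ and then count its preimages.

\emph{Step 1: A family of Hermitian forms.}
Subtract from the Hermitian form $(a,\bar b)$ on $V$ a small positive definite Hermitian form, and call the result $H$. By compactness we can arrange that $H(\sigma_x,\sigma_x)>0$ for all $x\in C$. Fix $\Pi$ as in Lemma~\ref{signature}(i), with the inner product $(a,\bar b)$. The Hermitian form
\[
G_x(a,b)=H(\gamma_xa,\gamma_xb),\qquad a,b\in\Pi,
\]
is well defined up to a positive factor.

We claim that $G_x$ has a negative eigenvalue. If $\gamma_x|_\Pi$ is injective, its image is $P_x$, and Lemma~\ref{signature}(ii) applies. Otherwise the pairing between $P_x$ and $\Pi$ is degenerate. Since $\sigma_x\notin\Pi^\perp$, we can then choose $w_x\in\Pi^\perp$. Now $\gamma_x(\Pi)=\CC w_x$, and $H(w_x,w_x)<(w_x,\bar w_x)\le0$ by Lemma~\ref{signature}(i).

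On the other hand, $\gamma_x$ maps the line $\phi(x)=\Pi\cap\sigma_x^\perp$ into $\CC\sigma_x$, so $G_x$ is nonnegative on that line. Hence the eigenvalues of $G_x$ satisfy $\lambda_-<0\le\lambda_+$. The eigenlines for $\lambda_+$ define a smooth map $\psi\colon C\to\PP(\Pi)$.

\emph{Step 2: The degree of $\psi$ is $d$.}
The lines $\phi(x)$ form the kernel of a surjection $\Pi\otimes\sO_C\to L$. Thus $\phi\colon C\to\PP(\Pi)$ is holomorphic of degree $d$. On the sphere $\PP(\Pi)$, the antipode of $\psi(x)$ is the eigenline for $\lambda_-$, which differs from $\phi(x)$. So $\phi$ and $\psi$ are homotopic.

\emph{Step 3: Counting preimages.}
By Sard's theorem there is an orthonormal basis $(a,b)$ of $\Pi$ such that $[a]$ and $[b]$ are regular values of $\psi$. Together they have at least $2d$ preimages. Near a preimage of $[a]$, write $\psi=[a+\tau b]$. The eigenvalue equation gives
\[
G(a,b)=(\lambda_+-G(b,b))\,\tau,
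\]
and the first factor is positive. Hence $G(a,b)$ has a zero with nonzero real Jacobian at this point. By symmetry the same holds at the preimages of $[b]$.

We complexify, as in the B\'ezout bound for zeros of harmonic polynomials \cite{Wil}. Let $\bar C$ be the conjugate curve. The expressions
\[
H(\gamma_xa,\gamma_yb)\qquad\text{and}\qquad H(\gamma_xb,\gamma_ya)
\]
are holomorphic sections of $M\boxtimes\bar M$ on $C\times\bar C$. On the diagonal they restrict to $F=G(a,b)$ and $\bar F$. At a zero of $F$ their holomorphic Jacobian is $|\partial F|^2-|\bar\partial F|^2$, the real Jacobian of $F$. So the two sections have at least $2d$ transversal common zeros, and these persist under small perturbations. As $M\boxtimes\bar M$ is globally generated, two general sections have exactly $c_1(M\boxtimes\bar M)^2=2m^2$ common zeros. Therefore $2d\le2m^2$.
\end{proof}

\begin{prop}\label{low genus}
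Assume that $g\le3$.
\begin{enumerate}
\item If $d>2g-2$, then $\HH^1(C;\sN_h)=0$.
\item If $d\le2g-2$, then $(g,d)=(3,4)$, $\hh^0(C;L)=3$, and $h$ is a double cover of a smooth conic $Q\cap\PP(V_3)$ with $\dim V_3=3$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose that $\HH^1(C;\sN_h)\ne0$. Let $M$ be the image of a nonzero homomorphism $\sN_h\to\omega_C$, and use the notation of (\ref{ruled}). Since $m\le2g-2<d$, the planes $P_x$ are isotropic.

We first show that any two of the projective lines $\PP(P_x)$ meet. As $\hh^0(C;M)\le g\le3$, the span of all the bivectors $\gamma_y$ has dimension at most three. For general $x$ it is therefore spanned by $\gamma_x,\gamma'_x,\gamma''_x$. The relations $(\sigma,\sigma)=(\sigma,w)=(\sigma',w)=0$ show that $\sigma$ is orthogonal to $\sigma,\sigma',w,w'$. Hence
\[
\gamma(\sigma)=\gamma'(\sigma)=0,\qquad\gamma''(\sigma)=(\sigma'',\sigma)w-(w'',\sigma)\sigma.
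\]
It follows that $\gamma_y(\sigma_x)\in P_x\cap P_y$ for general $x$ and all $y$. This vector is nonzero when $(\sigma_x,\sigma_y)\ne0$, which holds for general $y$ by Lemma~\ref{signature}(iii). The claim follows by continuity.

Lines that meet pairwise are coplanar or concurrent. In the first case, a plane containing them meets $Q$ in a union of at most two linear subspaces, because the intersection contains a line. This contradicts Lemma~\ref{signature}(iii). In the second case a vector $e\ne0$ lies in all $P_x$. Then $h(C)\subseteq\PP(e^\perp)$, so $[e]\notin\DD$ by the same lemma. Thus $P=L^{-1}\oplus\sO_Ce$ and $m=d$, again a contradiction.

(ii) By Lemma~\ref{signature}(iii) the curve $h(C)$ is not a line, so $\hh^0(C;L)\ge3$. For $0<d\le2g-2$, the theorems of Clifford and Riemann--Roch give $\hh^0(C;L)\le d/2+1$. This forces $(g,d)=(3,4)$ and $\hh^0(C;L)=3$. So $h(C)$ spans a plane. That plane is not contained in $Q$, and therefore it cuts out the smooth conic $h(C)$.
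\end{proof}

\begin{lemm}\label{conic}
Assume that $h$ factors through a cover $\pi\colon C\to T$ of degree $k$ of a smooth conic $T=Q\cap\PP(V_3)$. Then
\[
\hh^0(C;\sN_h)=2g-2+2k+(r-3)\,\hh^0(C;L).
\]
The functor $\Def_h$ is smooth if $\hh^0(C;L)=3$ or $\hh^1(C;L)=0$.
\end{lemm}
\begin{proof}
The decomposition $V=V_3\oplus V_3^\perp$ gives $\Theta_Q|_T=\Theta_T\oplus(V_3^\perp\otimes\sO(1)|_T)$, whence
\[
\sN_h=\sN_\pi\oplus(V_3^\perp\otimes L).
\]
Here $\sN_\pi$ is a torsion sheaf of length $2g-2+2k$. This proves the formula and settles the case $\hh^1(C;L)=0$.

The functor $\Def_\pi$ is smooth. By deforming $\pi$ and then applying elements of $\mathsf{SO}(V)$, we obtain a formal deformation of $h$ over a smooth base. The image of its tangent map contains $\HH^0(C;\sN_\pi)$ and $\Hom(V_3,V_3^\perp)$. If $\hh^0(C;L)=3$, then $V_3^*=\HH^0(C;L)$ and the tangent map is onto. The hull of $\Def_h$ then admits a local homomorphism to a power series ring that is injective on cotangent spaces. So the hull is a power series ring itself.
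\end{proof}

\section{Proof of the unobstructedness theorem}\label{unobs sec}

\subsection{Reduction to the period map}
Let $(X,C,f)$ be as in Theorem~\ref{unobs}, with period map $h$. By Theorem~\ref{comparison} it suffices to show that $\Def_h$ is smooth, to compute its tangent space, and to treat vector fields.

If $d=0$, then $h$ is constant. Every deformation $C_B$ of $C$ satisfies $\HH^0(C_B;\sO_{C_B})=B$, so every extension of $h$ to $C_B$ factors through $\Spec B$. Hence $\Def_h$ is the product of $\Def_C$ and the formal neighborhood of a point in $\DD$, and it is smooth.

\subsection{Positive degree}
Assume that $d>0$. If $(g,d)=(3,4)$, then Proposition~\ref{low genus}(ii) and Lemma~\ref{conic} show that $\Def_h$ is smooth of dimension $8+3(r-3)=3r-1$.

In all other cases $\HH^1(C;\sN_h)=0$. For $g\le3$ this is Proposition~\ref{low genus}. For $d>(2g-2)^2$, the image of a nonzero homomorphism $\sN_h\to\omega_C$ would be a quotient line bundle of $h^*\Theta_Q$ of degree $m$ with $0\le m\le2g-2$, contrary to Proposition~\ref{quotient}(ii). Thus $\Def_h$ is smooth. The bundle $h^*\Theta_Q$ has rank $r-2$ and degree $(r-2)d$, so
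\[
\hh^1(X;\Theta_X)=\chi(\sN_h)=(r-2)(d+1-g)+3g-3.
\]

\subsection{Vector fields}\label{fields}
The following applies to every marked family over a curve with $d>0$. Since $f_*\sO_X=\sO_C$, a holomorphic vector field on $X$ projects to one on $C$. The latter is annihilated by the Kodaira--Spencer map, and hence by the differential of $h$. So it vanishes. The original field is then tangent to the fibers, and it vanishes too. \qed

\section{Obstructed families of ihs manifolds}\label{sharp sec}

\subsection{}
We prove Theorem~\ref{sharp} by exhibiting deformations in which the tangent cohomology jumps. The following standard observation turns a jump into an obstruction.

\begin{lemm}\label{jump}
If $X$ is unobstructed, then in every deformation $(X_s)$ of $X$ the number $\hh^1(X_s;\Theta_{X_s})-\hh^0(X_s;\Theta_{X_s})$ is constant near the base point.
\end{lemm}
\begin{proof}
It suffices to consider the Kuranishi family, whose base $(K,0)$ is smooth. The direct images of the relative tangent sheaf and its cohomology on the fibers are computed by a complex $E^0\to E^1\to\cdots$ of finite free $\sO_K$-modules whose differentials vanish at $0$. The Kodaira--Spencer classes of vector fields on $K$ are represented by cocycles in $E^1$, and their values at $0$ span $E^1(0)=\HH^1(X;\Theta_X)$. By Nakayama's lemma the map $E^1\to E^2$ vanishes near $0$. The number in question is therefore $\rk E^1-\rk E^0$.
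\end{proof}

For covers of twistor spaces we obtain a complete answer.

\begin{theo}\label{covers}
Let $(X,C,f)$ be the pullback of a twistor family with $r\ge4$ by a nonconstant map $\pi\colon C\to\PP^1$ from a curve. Put $L=\pi^*\sO_{\PP^1}(2)$. Then $X$ is obstructed if and only if $\hh^0(C;L)>3$ and $\hh^1(C;L)>0$.
\end{theo}
\begin{proof}
Let $k=\deg\pi$. Theorem~\ref{comparison} and Lemma~\ref{conic} show that the two conditions are necessary. With (\ref{fields}) they also give
\begin{equation}\label{h1}
\hh^0(X;\Theta_X)=0,\qquad\hh^1(X;\Theta_X)=2g-2+2k+(r-3)\,\hh^0(C;L).
\end{equation}
Conversely, assume both conditions. Then $g\ge4$, $k\ge2$, and
\[
\hh^0(C;L)>\max(3,2k+1-g).
\]
The Hurwitz space of simply branched covers $\pi_1\colon C_1\to\PP^1$ of genus $g$ and degree $k$ is irreducible of dimension $2g-2+2k$ \cite{Ful}. Its image in the moduli space of curves has dimension $\min(3g-3,2g+2k-5)$ \cite{AC}. The differential of the map to moduli is the last arrow in the exact sequence
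\[
0\to\HH^0(C_1;\pi_1^*\Theta_{\PP^1})\to\HH^0(C_1;\sN_{\pi_1})\to\HH^1(C_1;\Theta_{C_1}).
\]
Hence $\hh^0(C_1;\pi_1^*\sO_{\PP^1}(2))=\max(3,2k+1-g)$ on a dense subset of the Hurwitz space.

By perturbing the local models $z\mapsto z^e$ at the ramification points, we see that $\pi$ has arbitrarily small simply branched deformations. So it has arbitrarily small deformations in that dense subset. Pulling back the twistor family yields a deformation of $X$ in which, by \eqref{h1}, the conclusion of Lemma~\ref{jump} fails.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}(i)}
We apply Theorem~\ref{covers} to a twistor family of $Y$. For $g=4$, let $C\subseteq\PP^3$ be a smooth intersection of a quadric cone with a cubic, and let $\pi$ be given by the ruling of the cone. Then $L=\omega_C$, so $\hh^0(L)=4$, $\hh^1(L)=1$, and $d=6$.

For $g\ge5$, let $C$ be hyperelliptic and put $j=\lfloor(g-1)/2\rfloor$. Let $\pi$ be the hyperelliptic map followed by a map $\PP^1\to\PP^1$ of degree $j$. Then $\hh^0(L)=2j+1\ge5$, $\hh^1(L)=g-2j\ge1$, and $d=4j\ge2g-4$. \qed

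\subsection{Proof of Theorem~\ref{sharp}(ii)}
We use a resonance like the one in Nakamura's solvmanifolds \cite{Nak}. By a theorem of Amerik and Verbitsky \cite{AV}, after deforming $Y$ we may assume that it has a hyperbolic symplectic automorphism $\alpha$. The action of $\alpha$ on $\HH^1(Y;\Theta_Y)\cong\HH^{1,1}(Y)$ is diagonalizable. It has two real eigenvalues $\lambda>1$ and $\lambda^{-1}$, and the other eigenvalues have modulus one.

Put $E=\CC^*/\lambda^\ZZ$. Let $C=E$ if $g=1$, and let $C\to E$ be a double cover branched at $2g-2$ points if $g\ge2$. The covering $\CC^*\to E$ induces a nonzero homomorphism $\rho\colon\pi_1(C)\to\ZZ$. Let $(C_s)$ be the Kuranishi family of $C$, and form
\[
X_s=(\widetilde C_s\times Y)/\pi_1(C),
\]
where $\widetilde C_s$ is the universal cover and $\delta\in\pi_1(C)$ acts on $Y$ by $\alpha^{\rho(\delta)}$. These manifolds form a deformation of $X_0$. The tangent bundle of $X_s$ splits into a vertical and a horizontal part, so the Leray spectral sequence gives
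\[
\hh^1(X_s;\Theta_{X_s})-\hh^0(X_s;\Theta_{X_s})=3g-3+\sum_\nu\hh^0(C_s;F_\nu).
\]
Here $\nu$ runs through the eigenvalues with multiplicity, and $F_\nu$ is the flat line bundle with character $\nu^\rho$. A summand is $1$ if $F_\nu$ is holomorphically trivial and $0$ otherwise.

For $|\nu|=1$, triviality means $\nu^\rho=1$, which does not depend on $s$. For $\nu=\lambda^{\pm1}$, triviality means that there is a holomorphic map $C_s\to E$ inducing $\rho$. Such a map is nonconstant, and it exists for $s=0$. The covers of $E$ of genus $g$ form countably many families of dimension at most $2g-2$, whereas $s$ varies in a space of dimension $\max(1,3g-3)$. So no such map exists for very general $s$, and $X_0$ is obstructed by Lemma~\ref{jump}. \qed

\section{Proof of the universality theorem}\label{murphy sec}

\subsection{}
Let $Y$ and $(Z,0)$ be as in Theorem~\ref{murphy}. Fix a marking of $Y$, and take $V_3$ and $T\subseteq U\subseteq\DD$ as in (\ref{twistor}). We use two results.

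By Vakil \cite[Theorem~1.1 and Section~4]{Vak}, there is a smooth projective surface $S$ with $\omega_S$ very ample and $\HH^1(S;\sO_S)=0$ whose Kuranishi space agrees with $(Z,0)$ up to smooth factors.

By Green \cite[Theorem~2]{Gre}, if $W\subseteq\HH^0(\PP^N;\sO(j))$ is a base point free subspace of codimension $c$, then
\begin{equation}\label{green}
W\cdot\HH^0(\PP^N;\sO(i))=\HH^0(\PP^N;\sO(i+j))\qquad\text{for }i\ge c.
\end{equation}

The idea of passing from a surface to a hypersurface section of high degree is due to Fantechi and Pardini \cite{FP}, and Vakil uses it for curves in projective spaces. Here the quadric $Q$ is fixed, and the curve must lie in the small open set $U$. We first construct a suitable map $S\to Q$.

\begin{prop}\label{surface}
There is an immersion $u\colon S\to Q$ with the following properties, where $L=u^*\sO(1)$.
\begin{enumerate}
\item The bundle $L$ is very ample, and only finitely many pairs of distinct points have the same image under $u$.
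\item There is a curve $C_0\in|L|$ with $u(C_0)\subseteq U$.
\item The morphism $\Def_u\to\Def_S$ is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
Embed $S\subseteq\PP^N$ canonically, and put $p_g=\hh^2(S;\sO_S)$. Choose $n\ge4p_g$ so large that $S$ is cut out by forms of degree $2n$ and that $\HH^0(\PP^N;\sO(j))\to\HH^0(S;\omega_S^j)$ is onto for $j\ge2n$. Put $A=\omega_S^n$ and $L=A^2$. By Kodaira vanishing, $\HH^1(A)=\HH^1(L)=0$.

\emph{Step 1: A map to a Grassmannian.}
Choose a nondegenerate subspace $V_6\subseteq V$ of dimension six containing $V_3$. By Witt's theorem we can identify $Q\cap\PP(V_6)$ with the Pl\"ucker quadric $\Gr=\Gr(2,4)$ so that $T$ consists of the row spaces of the matrices
\[
\begin{pmatrix}a&b&0&0\\0&0&a&b\end{pmatrix},\qquad[a:b]\in\PP^1.
\]
Fix a smooth curve $C_0\in|L|$, and substitute for $a,b$ two sections of $A$ with no common zero on $C_0$. Then perturb the eight entries slightly to general sections of $A$.

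Since $A$ is very ample, we can prescribe the $1$-jets of the entries at any point and their values at any two points. At a point, having rank less than two is a condition of codimension three. So is the failure of injectivity of the differential of the induced map to $\Gr$. At two distinct points, having the same row space is a condition of codimension four. Hence the perturbed matrix defines an immersion $u_0\colon S\to\Gr$ with (i). It satisfies (ii) because the perturbation is small. The tautological subbundle pulls back to $(A^{-1})^{\oplus2}$.

Suppose that $r=6$, so that $Q=\Gr$. Since $\HH^1(\sO_S)=0$, every extension of $(A^{-1})^{\oplus2}$ to a deformation $S_B$ is isomorphic to $(\omega_{S_B/B}^{-n})^{\oplus2}$. So every deformation of $u_0$ is given by a matrix of sections of $\omega_{S_B/B}^n$. These sections extend to any lifting of $S_B$ because $\HH^1(A)=0$. Thus $u=u_0$ satisfies (iii). From now on assume that $r\ge7$.

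\emph{Step 2: A cokernel of bounded dimension.}
Let $x_0\in V_6\otimes\HH^0(L)$ define $u_0$, and let $R$ be the cokernel of
\[
V_6\otimes\HH^0(L)\to\HH^0(L^2),\qquad z\mapsto(x_0,z).
\]
Let $\mathscr G$ be the kernel of the corresponding surjection $V_6\otimes L\to L^2$. The descriptions of $\Gr$ as a quadric and as a Grassmannian give exact sequences
\[
0\to\sO_S\to\mathscr G\to u_0^*\Theta_\Gr\to0,\qquad0\to\sO_S^{\oplus4}\to A^{\oplus8}\to u_0^*\Theta_\Gr\to0.
\]
We obtain injections $R\hookrightarrow\HH^1(\mathscr G)\hookrightarrow\HH^1(u_0^*\Theta_\Gr)\hookrightarrow\HH^2(\sO_S)^{\oplus4}$. Hence $\rho=\dim R$ is at most $4p_g\le n$.

\emph{Step 3: There is $y_0\in\HH^0(L)$ such that $y_0^2$ vanishes in $R$ and $y_0\cdot\HH^0(L)$ maps onto $R$.}
We may assume that $\rho>0$. For $0\ne\lambda\in R^*$, let $K_\lambda\subseteq\HH^0(L)$ be the kernel of the bilinear form $(y_1,y_2)\mapsto\lambda(y_1y_2)$. It contains the coordinates of $x_0$. Its preimage in $\HH^0(\PP^N;\sO(2n))$ also contains the equations of $S$ and is therefore base point free. If $K_\lambda$ had codimension at most $2n$, then \eqref{green} would give $K_\lambda\cdot\HH^0(L)=\HH^0(L^2)$ and so $\lambda=0$.

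Consequently the union of all the $K_\lambda$ has codimension at least $2n+1-(\rho-1)>\rho$. The cone of sections whose square vanishes in $R$ has codimension at most $\rho$. Any $y_0$ in this cone and outside the union will do.

\emph{Step 4: Perturbation.}
Choose $e\in V_6^\perp$ with $(e,e)=1$, and $z_0\in V_6\otimes\HH^0(L)$ with $2(x_0,z_0)+y_0^2=0$. For $x=x_0+\varepsilon^2z+\varepsilon ye$ we have $(x,x)=\varepsilon^2\Psi(\varepsilon,z,y)$, where
\[
\Psi(\varepsilon,z,y)=2(x_0,z)+y^2+\varepsilon^2(z,z)\in\HH^0(L^2).
\]
By Step 3, the derivative of $\Psi$ with respect to $(z,y)$ is onto at its zero $(0,z_0,y_0)$. The implicit function theorem gives a holomorphic family $x_\varepsilon$ through $x_0$ with $(x_\varepsilon,x_\varepsilon)=0$, along which this derivative remains onto. For $\varepsilon\ne0$ the derivative sends $(\dot z,\dot y)$ to $2(x_\varepsilon,\dot z+\varepsilon^{-1}\dot ye)$. Therefore
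\begin{equation}\label{onto}
(x_\varepsilon,\,\cdot\,)\colon V\otimes\HH^0(L)\to\HH^0(L^2)\quad\text{is surjective.}
\end{equation}
Let $u$ be the map defined by $x_\varepsilon$ for a small $\varepsilon\ne0$. It is an immersion and satisfies (ii), since both conditions are open. Immersions near $u_0$ are uniformly locally injective. So the space of pairs of distinct points with the same image is proper over the $\varepsilon$-disc, and (i) follows from the semicontinuity of fiber dimension.

\emph{Step 5: Smoothness.}
Let $B'\to B$ be a small extension with kernel $J$. Let $(S_B,u_B)$ be a deformation of $u$, and let $S_{B'}$ lift $S_B$. Since $\HH^1(\sO_S)=0$, we have $u_B^*\sO(1)\cong\omega_{S_B/B}^{2n}$. As $\HH^1(L)=0$, the vector of sections defining $u_B$ lifts to some $x'\in V\otimes\HH^0(\omega_{S_{B'}/B'}^{2n})$. The error $(x',x')$ lies in $J\otimes\HH^0(L^2)$. By \eqref{onto} we can cancel it by adding an element of $J\otimes V\otimes\HH^0(L)$ to $x'$. This proves (iii).
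\end{proof}

\subsection{Proof of Theorem~\ref{murphy}}
Take $u$, $L$, and $C_0$ as in Proposition~\ref{surface}. The sheaf $\sN_u$ is locally free. By Serre vanishing and duality we can choose $k>0$ with
\[
\HH^1(S;L^k)=0\qquad\text{and}\qquad\HH^1(S;\sN_u\otimes L^{-k})=0.
\]
Let $C\in|L^k|$ be a general member close to $kC_0$. It is smooth and connected, lies in $u^{-1}(U)$, and avoids the finitely many points identified by $u$. So $h=u|_C$ embeds $C$ into $U$. Pulling back the family over $U$ gives a marked family $(X,C,f)$ with period map $h$, whose fibers are deformation equivalent to $Y$.

Let $F$ be the functor of triples $(S_B,u_B,C_B)$, where $(S_B,u_B)$ deforms $u$ and $C_B\subseteq S_B$ is a flat deformation of $C$. It is represented over $\Def_u$ by the relative Hilbert scheme, so it has a hull. We claim that all the morphisms
\[
\Def_h\longleftarrow F\longrightarrow\Def_u\longrightarrow\Def_S
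\]
are smooth. For the last one this is Proposition~\ref{surface}(iii). For the middle one, $\HH^1(\sO_S)=0$ shows that $C_B$ is the divisor of a section of $u_B^*\sO(k)$. This section extends to every lifting of $(S_B,u_B)$ because $\HH^1(L^k)=0$.

For the first one, let $B'\to B$ be a small extension with kernel $J$. Suppose that we are given $(S_B,u_B,C_B)$ and a lifting $(C_{B'},h_{B'})$ of $(C_B,u_B|_{C_B})$. Locally on $S$, the space $S_B$ is a complete intersection in $Q\times\Spec B$, and $C_{B'}$ is a subspace of $Q\times\Spec B'$. By flatness, the ideal of $C_{B'}$ maps onto that of $C_B$ with kernel $J\otimes\mathscr I_C$. Lifting the equations of $S_B$ to the ideal of $C_{B'}$, we obtain local liftings of $(S_B,u_B)$ containing $C_{B'}$. These form a torsor under
\[
J\otimes\mathscr H\!om(\mathscr I_S/\mathscr I_S^2,\mathscr I_C/\mathscr I_S)=J\otimes\sN_u(-C).
\]
Since $\HH^1(S;\sN_u(-C))=0$, a global lifting exists. This proves the claim.

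By Theorem~\ref{comparison} and (\ref{functors}), the Kuranishi spaces of $X$ and $S$ become formally isomorphic after multiplication by smooth germs. Formally isomorphic analytic germs are isomorphic \cite{Art}. \qed

\section{Proof of the comparison theorem}\label{comparison sec}

\subsection{}
Let $(X,C,f)$ be a marked family of ihs manifolds over a curve, with period map $h$. We show that an infinitesimal deformation of $X$ is canonically fibered, and then that the fibration can be recovered from its period map. The first step is the stability theorem of Kodaira and Ran \cite{Kod,Ran}. We include its short proof because we need its functorial form.

\begin{lemm}\label{stability}
Let $X_B$ be a deformation of $X$ over $B$. Then $C_B=(C,f_*\sO_{X_B})$ is a deformation of $C$, its formation commutes with base change in $B$, and the canonical map $X_B\to C_B$ is a family of ihs manifolds.
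\end{lemm}
\begin{proof}
By Grauert's base change theorem, $f_*\sO_X=\sO_C$ and $\mathsf R^1f_*\sO_X=0$. Induction on the length shows that $\mathsf R^1f_*(\sO_{X_B}\otimes_BN)=0$ for every finite $B$-module $N$. So $N\mapsto f_*(\sO_{X_B}\otimes_BN)$ is exact. Applying this functor to a free presentation of $N$, we find that
\[
f_*(\sO_{X_B}\otimes_BN)=(f_*\sO_{X_B})\otimes_BN.
\]
Thus $f_*\sO_{X_B}$ is flat over $B$, commutes with base change, and reduces to $\sO_C$.

A coordinate on a small disc $\Delta\subseteq C$ lifts to a section of $f_*\sO_{X_B}$. The lift defines a map $X_B|_{f^{-1}(\Delta)}\to\Delta\times\Spec B$. This is a submersion, since the lift is locally part of a coordinate system of $X_B$ over $B$. The induced map $\sO_\Delta\otimes B\to f_*\sO_{X_B}|_\Delta$ is a map of flat $B$-modules that is bijective modulo the maximal ideal. Hence it is bijective.
\end{proof}

\begin{lemm}\label{realization}
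Let $(C_B,h_B)$ be a deformation of $h$. Then $(X,C,f)$ extends to a marked family over $C_B$ with period map $h_B$. Any two such extensions are isomorphic over $C_B$ by a unique isomorphism inducing the identity on $X$.
\end{lemm}
\begin{proof}
Let $x\in C$, and let $\mathcal K$ be the family of (\ref{torelli}) for the marked fiber $X_x$. Near $x$ the given family is identified with $h^*\mathcal K$. So $h_B^*\mathcal K$ is an extension near $x$ with period map $h_B$.

Any other such extension is isomorphic to $h_B^*\mathcal K$ near $x$ by a unique isomorphism inducing the identity on $X_x$. By the uniqueness in (\ref{torelli}), applied over $C$, this isomorphism respects the identifications with $X$ near $x$. Thus extensions exist locally and are locally unique up to a unique isomorphism. These isomorphisms satisfy the cocycle condition, and both assertions follow by gluing.
\end{proof}

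\subsection{Proof of Theorem~\ref{comparison}}
Given a deformation $X_B$ of $X$, form the family $X_B\to C_B$ of Lemma~\ref{stability}. Its underlying continuous map is $f$, so it inherits the marking. Its period map $h_B$ extends $h$. Both constructions commute with base change, and we obtain a morphism $\Def_X\to\Def_h$. It is injective by the uniqueness in Lemma~\ref{realization}.

Conversely, given $(C_B,h_B)$, let $X_B\to C_B$ be the family of Lemma~\ref{realization}. Then $X_B$ is a deformation of $X$. The map of flat $B$-modules $\sO_{C_B}\to f_*\sO_{X_B}$ is bijective modulo the maximal ideal, hence bijective. So $X_B$ is sent to $(C_B,h_B)$, and the morphism is surjective. \qed

\begin{thebibliography}{99}
\bibitem{AV} E. Amerik and M. Verbitsky, \emph{Construction of automorphisms of hyperk\"ahler manifolds}, Compos. Math. 153 (2017), 1610--1621.
\bibitem{AC} E. Arbarello and M. Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. 256 (1981), 341--362.
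\bibitem{Art} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.
\bibitem{BKS} A.-M. Brecan, T. Kirschner, and M. Schwald, \emph{Unobstructedness of hyperk\"ahler twistor spaces}, Math. Z. 300 (2022); arXiv:1810.01031. Section numbers refer to the version of October 2018.
\bibitem{Cat} F. Catanese, \emph{Deformation types of real and complex manifolds}, arXiv:math/0111245.
\bibitem{Dee} R. N. D\'eev, \emph{Compact fibrations with hyperk\"ahler fibers}, arXiv:1511.05332.
\bibitem{FP} B. Fantechi and R. Pardini, \emph{On the Hilbert scheme of curves in higher-dimensional projective space}, Manuscripta Math. 90 (1996), 1--15.
\bibitem{Ful} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. 90 (1969), 542--575.
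\bibitem{GS} D. Greb and M. Schwald, \emph{Moduli of K3 families over $\PP^1$ and complex-hyperk\"ahler metrics induced by deformed twistor cycles}, arXiv:2311.13420.
\bibitem{Gre} M. L. Green, \emph{A new proof of the explicit Noether--Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.
\bibitem{Hor} E. Horikawa, \emph{On deformations of holomorphic maps I}, J. Math. Soc. Japan 25 (1973), 372--396.
\bibitem{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113.
\bibitem{Kod} K. Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.
\bibitem{LeB} C. LeBrun, \emph{Twistors, hyper-K\"ahler manifolds, and complex moduli}, arXiv:1702.03996.
\bibitem{Nak} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975), 85--112.
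\bibitem{Phi} B. Philippe, \emph{Hyperbolicity properties of moduli spaces of marked hyperk\"ahler manifolds}, arXiv:2512.03638.
\bibitem{Ran} Z. Ran, \emph{Stability of certain holomorphic maps}, J. Differential Geom. 34 (1991), 37--47.
\bibitem{Ser} E. Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss. 334, Springer, 2006.
\bibitem{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.
\bibitem{Wil} A. S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. 126 (1998), 2077--2081.
\end{thebibliography}
\end{document}
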